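\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}

\title{Second class particles in the TASEP\\ with fully parallel updates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the TASEP with fully parallel updates the basic coupling does not preserve order, and one discrepancy between two configurations can create many. Martin and Schmidt asked whether the leftmost and rightmost discrepancies have asymptotic speeds, and whether these are random. We answer both questions and describe the whole set of discrepancies. For every jump probability, starting from the step or from a configuration with asymptotic densities in $(0,1)$, the discrepancies travel along finitely many rays and their number is tight. In a shock or in equilibrium they form one cluster of tight width. From the step the extreme speeds are random, and with positive probability the discrepancy splits into arbitrarily many clusters with different speeds. The proofs view the coupling as a competition in a first-passage percolation model which is not planar.

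\noindent{\scshape Keywords:} TASEP, parallel update, second class particle, competition interface, interface tightness.

\noindent{\scshape AMS Mathematics Subject Classification:} 60K35, 82C22
\end{abstract}

\section{Introduction}

The totally asymmetric simple exclusion process (TASEP) with fully parallel updates is a Markov chain on $\{0,1\}^\ZZ$. At each time-step, every particle with an empty site to its right moves there with probability $\beta\in(0,1)$, and all these decisions are taken at once. This is the Nagel--Schreckenberg traffic model with maximal velocity one \cite{SSNI}. It is also the particle system behind last-passage percolation with geometric weights \cite{J}.

In continuous time, two copies of the TASEP which use the same clocks and initially differ at one site always differ at exactly one site. This site is the \emph{second class particle}. From the step initial condition it has a random asymptotic speed. Ferrari and Kipnis \cite{FK} proved this in distribution, and Mountford and Guiol \cite{MG} and Ferrari and Pimentel \cite{FP} almost surely. Amir, Angel and Valk\'o \cite{AAV} built the \emph{speed process} on this result. The theory was extended to sequential and sublattice-parallel updates by Martin and Schmidt \cite{MS}, to the ASEP by Aggarwal, Corwin and Ghosal \cite{ACG}, and to the stochastic six-vertex model by Drillick and Haunschmid-Sibitz \cite{DH}. All of this work rests on a coupling which preserves the order between configurations.

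With fully parallel updates order is not preserved. Discrepancies branch and annihilate, and it is not clear that anything like a second class particle exists. In Section 5 of \cite{MS}, Martin and Schmidt ask whether the leftmost and rightmost discrepancies have asymptotic speeds, and whether the speeds are random or deterministic. As far as we know these questions have remained open. Each of the two copies is exactly solvable, but we know of no formula for the pair. M\'esz\'aros and Vet\H{o} \cite{MV} study a different, deterministic, parallel dynamics with a second class particle. Dauvergne and Zhang \cite{DZ} give a method for finding the scaling limits of couplings which are monotone for height functions, but single discrepancies are invisible in such limits. The closest analogue of our problem is the voter model with long jumps, where the interface also branches and annihilates. Cox and Durrett \cite{CD} proved that this interface is tight, using duality with coalescing random walks.

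In this paper we show that second class particles do exist for fully parallel updates, as clusters of discrepancies. For every $\beta$ the number of discrepancies is tight, and they travel along finitely many rays. In particular the leftmost and rightmost discrepancies have almost sure speeds. These are deterministic in a shock and in equilibrium, and random for the step. For the step we also find an effect with no counterpart in the order-preserving models: one discrepancy can split for good into any number of clusters, which move apart at linear speed.

As in \cite{FP}, we encode the discrepancies as the boundary between two competing colours in a percolation model. Here, however, paths can cross without meeting. The existence of the extreme speeds follows from Newman's straightness argument \cite{N}. The real work is to show that long geodesics keep away from the boundary, so that the colours stop crossing. We play two estimates against each other. First, a point which lies on a geodesic for a further time $u$ influences an interval of length almost $u^{2/3}$. This uses local comparison with equilibrium, in the manner of Cator and Pimentel \cite{CP}. Second, a given point is unlikely to be reached almost optimally by both colours. For this we give one colour a small, adapted advantage. The monotone family of advantages is modelled on H\"aggstr\"om and Pemantle \cite{HP}. Spreading a small perturbation along a tube is an idea from \cite{NP,DEP}, and counting local improvements of a geodesic goes back to \cite{BK}.

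Section 2 defines the model and its percolation representation, and recalls the known results that we use. Section 3 contains the statements and Section 4 the proofs. Section 5 lists some questions which remain open.

\section{Model}

\subsection{The coupled process}

Let $\omega(x,t)$, $x\in\ZZ$, $t\geq0$, be independent Bernoulli variables with mean $\beta\in(0,1)$, and let $\cF_t$ be generated by those with time coordinate less than $t$. A particle moves from $x$ to $x+1$ between times $t$ and $t+1$ exactly when $\omega(x,t)=1$, $\eta_t(x)=1$ and $\eta_t(x+1)=0$.

We run two copies $\eta^+$ and $\eta^-$ with the same $\omega$. Initially they agree away from the origin, and $\eta_0^+(0)=1$, $\eta^-_0(0)=0$. Put
\[
\Delta_t=\{x:\eta_t^+(x)\neq\eta_t^-(x)\},\qquad L_t=\min\Delta_t,\qquad R_t=\max\Delta_t .
\]
Every point of $\Delta_{t+1}$ is within distance $1$ of a point of $\Delta_t$, so $\Delta_t\subset[-t,t]$. Discrepancies can multiply: if both bonds are updated, the words $110$ and $100$ become $101$ and $010$.

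We consider two kinds of initial condition.
\begin{itemize}
\item[(S)] The \emph{step}: $\eta_0^+(x)=1$ if and only if $x\le0$.
\item[(D)] \emph{Densities} $\lambda,\rho\in(0,1)$: for every $\varepsilon>0$,
\[
\sum_{x=1}^n\eta_0^+(-x)=\lambda n+O(n^{1/2+\varepsilon}),\qquad \sum_{x=1}^n\eta_0^+(x)=\rho n+O(n^{1/2+\varepsilon}).
\]
\end{itemize}
Condition (D) holds if each half-line carries a periodic configuration. It holds almost surely if each carries a sample of a Bernoulli or an equilibrium measure.

\subsection{Percolation representation}

A height function for $\eta$ satisfies $h(x)-h(x-1)=1-2\eta(x)$. A jump raises a local minimum by $2$, so the dynamics are
\begin{equation}\label{rec}
h_{t+1}(x)=\min\{h_t(x-1)+1,\ h_t(x+1)+1,\ h_t(x)+2\omega(x,t)\}.
\end{equation}
A \emph{path} moves by $-1$, $0$ or $1$ in each time-step. A diagonal step has weight $1$, and the vertical step from $(x,t)$ to $(x,t+1)$ has weight $2\omega(x,t)$. For $p=(x,s)$ and $q=(y,t)$ with $s\le t$, let $d(p;q)$ be the least weight of a path from $p$ to $q$. If there is no such path, put $d(p;q)=|y-x|$. We omit the times when they are clear.

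By induction, $d(x,s;\cdot,t)$ is the height function at time $t$ started from $|\cdot-x|$ at time $s$. Reversing paths shows that $d(\cdot,s;y,t)$ has the law of $d(y,0;\cdot,t-s)$, and that $d$ is $1$-Lipschitz in both space variables.

Two paths which change order either meet or swap places across a bond. In the second case, replacing the two crossing steps by vertical ones adds at most $2$ to the total weight. Hence, for $x\le x'$ at time $s$ and $y\le y'$ at time $t$,
\begin{equation}\label{cross}
d(x;y)+d(x';y')\le d(x;y')+d(x';y)+2,
\end{equation}
provided both terms on the right are realised by paths. The error $2$ is what distinguishes this model from a planar one.

\subsection{Colours and geodesics}

Normalise the height functions of $\eta^\pm$ by $h_0^+(0)=0$ and $h_0^-(0)=1$. Then $h_t^+(x)\equiv x$ and $h_t^-(x)\equiv x+1$ modulo $2$. The map (\ref{rec}) is monotone and commutes with adding constants, so $|h_t^+-h_t^-|=1$ for all $t$. The function
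\[
H_t(x)=\min\{h_t^+(x),h_t^-(x)\}
\]
is $1$-Lipschitz and also solves (\ref{rec}). Call $(x,t)$ \emph{blue} if $H_t(x)-x$ is even, that is if $H=h^+$ there, and \emph{red} otherwise. At time $0$ the red points are those with $x<0$. We have $x\in\Delta_t$ exactly when $(x-1,t)$ and $(x,t)$ have different colours. We then call both of them \emph{interface points}; by parity, $H$ takes the same value at the two.

We always have $H(q)\le H(p)+d(p;q)$. A \emph{geodesic} is a path whose weight equals the increment of $H$ between its ends. Every point is the end of a geodesic starting at time $0$. The weight of a path has the parity of its displacement, so a geodesic has one colour throughout. Let $D_t(p)$ be the set of $y$ such that a geodesic joins $p$ to $(y,t)$. These are the \emph{descendants} of $p$.

A geodesic has a \emph{contact} whenever it is at an interface point. A red and a blue geodesic never meet, and they can change order only when both have a contact. The number of \emph{alternations} of a family of geodesics at time $t$ is the number of colour changes among their positions, read from left to right. It is at most $|\Delta_t|$, and it is constant while no member has a contact.

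To a discrepancy $x\in\Delta_t$ we attach geodesics from time $0$ to $(x-1,t)$ and to $(x,t)$, and call them its \emph{pair}. If $\nu$ pairs occupy disjoint intervals at some time, they have at least $\nu$ alternations at that time.

\begin{lemma}\label{kill}
Let $\Psi=d(\cdot,s;y_0,t)$ and $x<x_+$, and suppose that a path joins $(x_+,s)$ to $(y_0,t)$. If
\[
(H_s+\Psi)(x_+)<(H_s+\Psi)(x)-2,
\]
then $(x,s)$ has no descendant $y\geq y_0$ at time $t$. The mirror image of this statement also holds.
\end{lemma}

\begin{proof}
For such a descendant, (\ref{cross}) would give $H_s(x_+)+d(x_+;y)<H_s(x)+d(x;y)=H_t(y)$.
\end{proof}

\subsection{Known results for a single copy}

For $\rho\in[0,1]$ and $|v|<\beta$ put
\[
J(\rho)=\frac{1-\sqrt{1-4\beta\rho(1-\rho)}}2,\qquad g(v)=1-\sqrt{(1-\beta)(1-v^2/\beta)},\qquad f(v)=\frac{1-g'(v)}2 .
\]
These are the flux, the limit shape and the density profile of the step. We have $g''\geq c>0$ and $g<\beta$ on $(-\beta,\beta)$. At $v=J'(\rho)$ we have $g'(v)=1-2\rho$ and $g(v)-vg'(v)=2J(\rho)$.

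\emph{Equilibrium.} For $\rho\in(0,1)$, the stationary two-state Markov chain indexed by $\ZZ$ with $\PP[\eta(0)=1]=\rho$ and $\PP[\eta(0)=1,\eta(1)=0]=J(\rho)/\beta$ is invariant \cite{SSNI}. We call its height function a \emph{stationary walk of slope} $m=1-2\rho$. Uniformly for $m$ in compact subsets of $(-1,1)$, its increments $\xi_i$ satisfy the central limit theorem with variance bounded below, and
\begin{equation}\label{azuma}
\PP\Big[\sum a_i(\xi_i-m)\geq r\Big]\le\exp\Big(-cr^2\Big/\sum a_i^2\Big),\qquad r>0 .
\end{equation}
Indeed, $\xi_i-m=\sum_{k\geq0}\alpha^k\zeta_{i-k}$ with $|\alpha|<1$ and bounded martingale differences $\zeta_i$, so Azuma's inequality applies.

\emph{Tails.} Start from the step and let $G(n,k)$ be the time of the $n$th jump of the $k$th particle. This is a last-passage time with geometric weights on $\{1,2,\dots\}$, and $d(0,0;n-k,t)\geq n+k$ if and only if $G(n,k)\le t$; see \cite{J}. Uniformly for $n/k$ in compact subsets of $(0,\infty)$, the probability that $G(n,k)$ differs from $(n+k+2\sqrt{(1-\beta)nk})/\beta$ by more than $n^{1/3+\varepsilon}$ decays faster than any power of $n$.

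For the lower tail this is \cite[Theorem 1.1]{BDMMZ}. For the upper tail, Rains' identity \cite{R,GJR} gives, with $q=1-\beta<p_1<p_2<1$,
\[
\log\EE\,(p_2/p_1)^{G(n,k)-n-k+1}\le\int_{p_1}^{p_2}\Big(\frac{np}{1-p}+\frac{kq}{p-q}\Big)\frac{dp}p .
\]
Take $p_1,p_2$ at distance $n^{-1/3}$ from the minimiser of the bracket and use Markov's inequality. In terms of $d$, for every $b<\beta$ and $\varepsilon,A>0$,
\begin{equation}\label{tail}
\sup_{|y|\le bt}\PP\big[\,|d(0,0;y,t)-tg(y/t)|>t^{1/3+\varepsilon}\big]=O(t^{-A}).
\end{equation}

\section{Results}

All results hold for every $\beta\in(0,1)$.

\subsection{Asymptotic speeds}

\begin{theorem}\label{speeds}
Assume (S) or (D). Almost surely there is a non-empty finite set $\cU$ such that $t^{-1}\Delta_t\to\cU$ in the Hausdorff distance. In particular
\[
\frac{L_t}t\to U_-=\min\cU,\qquad\frac{R_t}t\to U_+=\max\cU\qquad\text{a.s.}
\]
Under (D), we have $\cU\subset[J'(\lambda),J'(\rho)]$ if $\lambda\geq\rho$. If $\lambda<\rho$, then $\cU$ consists of the single speed $\sigma=(J(\rho)-J(\lambda))/(\rho-\lambda)$.
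\end{theorem}

\subsection{Tightness}

\begin{theorem}\label{tight}
Assume (S) or (D). Then the random variables $|\Delta_t|$, $t\geq0$, are tight. Under (D), the widths $R_t-L_t$ are also tight if $\lambda<\rho$, or if $\lambda=\rho$ and
\begin{equation}\label{flat}
\liminf_{x\to\pm\infty}\frac{h_0^+(x)-(1-2\rho)x}{\sqrt{|x|}}<\infty\qquad\text{for both signs.}
\end{equation}
\end{theorem}

\begin{remark}
Condition (\ref{flat}) holds for periodic configurations, and almost surely for Bernoulli and equilibrium ones. In these cases, and in a shock, the discrepancies behave like a single second class particle of tight size.
\end{remark}

\begin{remark}
Two configurations of type (D) which differ at finitely many sites are joined by a finite chain of pairs which differ at one site. So the number of discrepancies between them is also tight.
\end{remark}

\subsection{The step initial condition}

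\begin{theorem}\label{step}
Assume (S).
\begin{itemize}
\item[(i)] Almost surely $-\beta<U_-\le U_+<\beta$. For every $|v|<\beta$,
\[
\PP[U_->v]\le f(v)\le\PP[U_+\geq v].
\]
Consequently neither $U_-$ nor $U_+$ is deterministic.
\item[(ii)] Take finitely many disjoint closed intervals of positive length in $(-\beta,\beta)$. With positive probability $\cU$ meets all of them. In particular $\PP[U_-<U_+]>0$, and $|\cU|$ is not bounded.
\item[(iii)] If $y/t\to v\in(-\beta,\beta)$, then $\EE\eta_t^+(y)\to f(v)$.
\end{itemize}
\end{theorem}

\begin{remark}
Placing the step at each $n\in\ZZ$ and using the same $\omega$ gives a stationary sequence $(\cU_n)$ of finite sets. This is the analogue of the speed process. Part (iii) is the pointwise convergence of the density mentioned at the end of \cite{MS}; here it is a by-product.
\end{remark}

\section{Proofs}

Throughout, $\delta=10^{-3}$. To a scale $u$ we attach the quantities
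\[
W=u^{2/3+\delta},\qquad V=u^{2/3+\delta/2},\qquad w=u^{2/3-10\delta},\qquad\bar u=\lfloor u/\log^2u\rfloor ,
\]
and we write $W(u)$ and $V(u)$ when several scales are in use. Note that $V=o(W)$. The multiples of $\bar u$ are called \emph{test times}. Statements are for large $u$. An event has \emph{overwhelming probability} if it fails with probability $O(u^{-A})$ for every $A$.

We fix $b<\beta$, and constants may depend on $\beta$, $b$ and the initial condition. Lemmas \ref{reg}--\ref{thin} hold for every $b<\beta$. We apply them with a slightly larger value, so that slopes just outside $[-b,b]$ are covered. The slope of a line is its velocity, and the \emph{ray} of a point is the half-line through it from $(0,0)$. We omit integer parts where they are harmless.

\subsection{Passage times}

The \emph{box} of scale $u$ at $(x_0,t_0)$ is $[x_0-50u,x_0+50u]\times[t_0,t_0+50u]$. It is \emph{regular} if for all $p=(x,s)$ and $q=(y,t)$ in it with $s\le t$, and all $|v|\le b$, writing $e=y-x-v(t-s)$,
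\begin{align}
d(p;q)&\geq(t-s)g(v)+g'(v)e+ce^2/u-u^{1/3+\delta},\label{low}\\
d(p;q)&\le(t-s)g(v)+u^{1/3+\delta}\qquad\text{if }|e|\le1.\label{up}
\end{align}
This event is independent of $\cF_{t_0}$.

\begin{lemma}[straightness]\label{reg}
For a suitable $c>0$, a box is regular with overwhelming probability. In a regular box, let the chord from $p$ to $r$ have slope in $[-b,b]$. If $q$ lies at an intermediate time and $d(p;q)+d(q;r)\le d(p;r)+1$, then $q$ is within $O(V)$ of the chord.
\end{lemma}

\begin{proof}
Fix $b'\in(b,\beta)$ and a large constant $A$. Consider pairs of points within distance $2Au$ of the box whose chord has slope $v'\in[-b',b']$. By (\ref{tail}) and a union bound, with overwhelming probability all of them satisfy $|d(p;q)-(t-s)g(v')|\le u^{1/3+\delta/2}$. (For $t-s\le u^{1/3}$ this is trivial.) This gives (\ref{up}).

For (\ref{low}), let $r=(y+vAu,t+Au)$. The chord from $p$ to $r$ has slope $v'=v+e/(t-s+Au)$, which lies in $[-b',b']$ if $A$ is large. Now use $d(p;q)\geq d(p;r)-d(q;r)$ and $g(v')\geq g(v)+g'(v)(v'-v)+c(v'-v)^2$.

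For the last claim let $v$ be the slope of the chord. Apply (\ref{low}) to $(p,q)$ and $(q,r)$, and (\ref{up}) to $(p,r)$. The linear terms cancel, so the distance $e$ of $q$ from the chord satisfies $e^2/u=O(u^{1/3+\delta})$.
\end{proof}

\begin{lemma}[comparison with equilibrium]\label{sand}
Let $\bar u\le n\le2u$ and $|z|\le bn$. Put $m=g'(z/n)$, $\epsilon=u^{-1/3+2\delta}$ and $\Phi=d(0,0;\cdot,n)$. There are stationary walks $S^\pm$ of slopes $m\pm\epsilon$ such that, with overwhelming probability,
\[
S^-(x')-S^-(x)-2\le\Phi(x')-\Phi(x)\le S^+(x')-S^+(x)+2
\]
for all $x<x'$ within distance $u^{2/3}$ of $z$.
\end{lemma}

By path reversal, the same holds near $z$ for $\Psi=d(\cdot,s;z+vn,s+n)$, $|v|\le b$, with $-g'(v)$ in place of $m$.

\begin{proof}
Let $S_0$ be a stationary walk of slope $m+\epsilon=g'(v^+)$, independent of $\omega$, and let $S^+$ be its evolution at time $n$. Then $S^+(x')=S_0(x_0)+d(x_0;x')$ for some $x_0$ with $|x_0-x'|\le n$.

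We compare $x_0$ with $x_*=x'-v^+n$. By (\ref{azuma}), with overwhelming probability every centred increment of $S_0$ over a distance $r$ in $[-5u,5u]$ is at most $u^{\delta/4}\sqrt r$ in size. So (\ref{low}) and (\ref{up}) give
\[
c(x_0-x_*)^2/u\le u^{\delta/4}|x_0-x_*|^{1/2}+3u^{1/3+\delta},
\]
and $x_0=x_*+O(V)$. Since $x_*\le u^{2/3}-c\epsilon\bar u$, we get $x_0<0$. Then (\ref{cross}) gives $S^+(x)+\Phi(x')\le S^+(x')+\Phi(x)+2$. The other inequality is symmetric.
\end{proof}

\subsection{Thin families of descendants die out}

\begin{lemma}\label{thin}
Let $p=(z_0,s)$. Say that $p$ is \emph{thin} at time $t$ if $D_t(p)$ is non-empty, has diameter at most $w$, and lies within distance $b(t-s)$ of $z_0$. Given $\cF_s$, the probability that $p$ is thin at all test times in $[s+u,s+2u]$ is $O(u^{-10})$, uniformly in $H_s$.
\end{lemma}

\begin{proof}
Take $p=(0,0)$, and put $\ell_0=u^{2/3-8\delta}$ and $\ell_1=u^{2/3-6\delta}$. Then $w=o(\ell_0)$, and $\epsilon\ell=o(\sqrt\ell)$ for $\ell\le\ell_1$.

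For $t\in[u,2u]$ and $|z|\le bt$, let $\Phi=d(p;\cdot,t)$ and $m=g'(z/t)$. Call $(z,t)$ \emph{typical} if there are $\ell_+,\ell_-\in[\ell_0,\ell_1]$ such that
\begin{equation}\label{past}
\begin{aligned}
\Phi(x)-\Phi(z)&\geq m(x-z)-\sqrt{\ell_0}\qquad(z\le x\le z+w),\\
\Phi(z\pm\ell_\pm)-\Phi(z)&\le\pm m\ell_\pm+K\sqrt{\ell_\pm}.
\end{aligned}
\end{equation}
Here $K$ is a constant to be chosen. The first line holds with overwhelming probability, by Lemma \ref{sand} and (\ref{azuma}).

Suppose that the comparison of Lemma \ref{sand} holds and there is no $\ell_+$. Then the centred increment of $S^+$ on $[z,z+\ell]$ exceeds $(K-1)\sqrt\ell$ for each of the $N\geq\delta\log u$ powers of two $\ell$ in $[\ell_0,\ell_1]$. Divide each by $\sqrt\ell$ and add. The result is a sum as in (\ref{azuma}), with $\sum a_i^2\le CN$, which exceeds $(K-1)N$. This has probability at most $\exp(-c(K-1)^2N)$. The same argument with $S^-$ applies to $\ell_-$. So we can fix $K$ such that all $(z,t)$ are typical with probability $1-O(u^{-10})$.

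Now condition on $\cF_t$. Suppose that $p$ is thin at time $t$, and that $(z,t)$ is typical, where $z=\min D_t(p)$. Let $\Psi=d(\cdot,t;z+\bar uz/t,t+\bar u)$. We claim that, with probability at least a constant $c_0>0$,
\begin{equation}\label{future}
\begin{aligned}
\Psi(x)-\Psi(z)&\geq-m(x-z)-\sqrt{\ell_0}\qquad(z\le x\le z+w),\\
\Psi(z\pm\ell_\pm)-\Psi(z)&\le\mp m\ell_\pm-(K+3)\sqrt{\ell_\pm}.
\end{aligned}
\end{equation}
The first line again has overwhelming probability. For the second, take the walks $S^\pm$ of Lemma \ref{sand} for $\Psi$. Let $Y$ be the increment of $S^+-S^-$ on $[z-\ell_-,z]$. Its mean is $2\epsilon\ell_-$, it is bounded by $2\ell_-$, and it is at least $-4$ with overwhelming probability. By Markov's inequality, $Y\le\sqrt{\ell_-}$ with probability tending to $1$.

It is therefore enough that $S^+(z\pm\ell_\pm)-S^+(z)$ both lie at least $(K+5)\sqrt{\ell_\pm}$ below their means. By the Markov property and the central limit theorem, this has probability bounded below. The claim follows.

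We have $H_t\le H(p)+\Phi$, with equality on $D_t(p)$. So (\ref{past}) and (\ref{future}) give
\[
(H_t+\Psi)(z\pm\ell_\pm)\le(H_t+\Psi)(x)-\sqrt{\ell_0}\qquad\text{for all }x\in D_t(p).
\]
By Lemma \ref{kill}, $D_{t+\bar u}(p)$ is empty. There are at least $\log^2u-1$ test times in $[u,2u]$, so the probability in the lemma is at most $O(u^{-10})+(1-c_0)^{\log^2u-2}$.
\end{proof}

\subsection{Ties and contacts}

In this subsection we condition on $\cF_{t_0}$ and rename $t_0$ as time $0$. Thus $H_0$ is an arbitrary integer-valued $1$-Lipschitz function, and colours are defined by parity as before. We fix a line with slope in $[-b,b]$, called the \emph{axis}. All bounds are uniform in $H_0$ and in the axis.

A point $y$ at a time $t\geq u$ is \emph{tied} if there are a red point $q_r$ and a blue point $q_b$ at time $u$ with the following two properties.
\begin{itemize}
\item $H(q)+d(q;y)\le H(y)+3$ for $q=q_r$ and for $q=q_b$.
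\item Some geodesic on $[0,u]$ ends at $q_b$ and stays within $3W$ of the axis.
\end{itemize}

\begin{lemma}\label{tie}
Any given point is tied with probability at most $Cu^{-1/12+\delta}$.
\end{lemma}

\begin{proof}
We build $M=\lfloor u^{1/6-2\delta}\rfloor$ environments on one probability space. Each has law comparable to that of $\omega$, and the point will be tied in at most one of them.

Let $\ell$ be a large constant. Divide $[0,u]$ into \emph{slabs} of duration $\ell$, ignoring the remainder. A \emph{block} is a set $\{x\}\times[k\ell,(k+1)\ell)$ in a slab whose \emph{base} $(x,k\ell)$ is within $4W$ of the axis. There are $O(uW)$ blocks. Put $\kappa=(uW)^{-1/2}$. Give the blocks independent marks, equal to each of $1,\dots,M$ with probability $\kappa/M$, and to $\infty$ otherwise. To \emph{clear} a block is to set $\omega=0$ on it. For $0\le i\le M$ define two environments.
\begin{itemize}
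\item In $\bar\omega^i$ we clear the blocks with mark at most $i$.
\item In $\omega^i$ we clear these, and also all blocks with finite mark whose base is red for the evolution in $\omega^i$. This is well defined, slab by slab.
\end{itemize}
Write $\bar H^i,\bar d^i$ and $H^i$ for the corresponding objects, all started from $H_0$. We have $\omega^i\le\bar\omega^i$, and $\bar\omega^i$ decreases in $i$.

\emph{Step 1: the laws are comparable.} Let $\omega'$ be $\omega^i$ or $\bar\omega^i$. Given the earlier slabs of $\omega'$, the blocks of a slab are cleared independently, with probabilities $\kappa'\le\kappa$ determined by those slabs. So the density $Z$ of the law of $\omega'$ with respect to that of $\omega$ is a product over blocks of factors $1+\kappa'Y$, where
\[
Y=(1-\beta)^{-\ell}\,\mathbf 1\{\text{the block is zero}\}-1 .
\]
Under the law of $\omega$, the variable $Y$ is bounded and centred. Hence $\EE Z^2$ and $\EE Z^{-1}$ are at most $(1+C\kappa^2)^{O(uW)}\le C$. By the Cauchy--Schwarz inequality, for every set $A$ of environments,
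\begin{equation}\label{ac}
\PP[\omega\in A]\le C\,\PP[\omega'\in A]^{1/2},\qquad\PP[\omega'\in A]\le C\,\PP[\omega\in A]^{1/2}.
\end{equation}
In particular, events of overwhelming probability for $\omega$ remain so for $\omega'$.

\emph{Step 2: each new mark gives a gain.} We show that with overwhelming probability
\begin{equation}\label{gain}
\bar d^{\,i+1}(p;q)\le\bar d^{\,i}(p;q)-8
\end{equation}
for all $i<M$, and all $p$ at time $0$ and $q$ at time $u$ within $3W$ of the axis.

Put $a=(\beta-g(b))/4$. Call $(x,k\ell)$ \emph{cheap} if some path from it across the slab has weight equal to the size of its displacement, and at most $(\beta-a)\ell$. If such a path goes right, it uses only right steps and vertical steps of weight $0$. It then stays weakly to the right of the path which steps right when $\omega=1$ and vertically when $\omega=0$. The displacement of that path is binomial. So a point is cheap for $\omega$ with probability at most $2e^{-2a^2\ell}$, independently for different slabs.

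From a given $p$ there are at most $(2\ell+1)^{u/\ell}$ possible sequences of positions at the times $k\ell$, and there are at most $2^{u/\ell}$ sets of slabs. We fix $\ell$ so large that, by a union bound, with overwhelming probability no path from any $p$ meets more than $au/\ell$ cheap points. By Step 1 this also holds for $\bar\omega^i$, as does regularity of the box around the axis.

Choose a minimising path from $p$ to $q$ as a function of $\bar\omega^i$. By Lemma \ref{reg} it stays within $4W$ of the axis, and by (\ref{up}) it has weight at most $(\beta-3a)u$. Call a slab \emph{wasteful} if the weight of the path there exceeds the size of its displacement; the excess is then at least $2$. A slab which is not wasteful and does not start at a cheap point contributes more than $(\beta-a)\ell$. As $(\beta-a)(1-a)\geq\beta-2a$, at least $au/\ell-1$ slabs are wasteful.

Suppose we clear the block at whose base the path enters a wasteful slab. The path can then wait in the block and make its diagonal steps at the end, which saves at least $2$. By minimality these blocks have marks larger than $i$. Given $\omega$ and the set of blocks with mark at most $i$, they have mark $i+1$ independently, each with probability at least $\kappa/M$. Since $u\kappa/M\geq u^{3\delta/2}$, at least four of them do, with overwhelming probability. A union bound gives (\ref{gain}).

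\emph{Step 3: monotonicity.} If $\omega(x,t)=0$, then $H_{t+1}(x)=H_t(x)$, because $H_t$ is $1$-Lipschitz. So all points of a cleared block have the colour of its base. This has two consequences.
\begin{itemize}
\item[(a)] A blue geodesic for $\omega^i$ has the same weight in $\bar\omega^i$. Indeed, a cleared block that it uses has a blue base, and therefore has mark at most $i$. So $H^i=\bar H^i$ at points which are blue for $\omega^i$.
\item[(b)] Let $i<j$. Every point $q$ which is red for $\omega^j$ is red for $\omega^i$, and $H^i(q)\le H^j(q)$.
\end{itemize}
We prove (b) by induction on time. Take a geodesic to $q$ for $\omega^j$. A cleared block that it uses has a finite mark and a base which is red for $\omega^j$. By induction the base is red for $\omega^i$, so the block is cleared in $\omega^i$ too. Hence $H^i(q)\le H^j(q)$. If $q$ were blue for $\omega^i$, then (a) would give
\[
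H^j(q)\le\bar H^j(q)\le\bar H^i(q)=H^i(q).
\]
The two values would be equal, and so would the two colours. This proves (b).

\emph{Step 4: at most one tie.} Assume (\ref{gain}), and suppose that $y$ is tied for $\omega^i$ and for $\omega^j$, with $i<j<M$. All environments agree after time $u$. Take $q_b$ and its geodesic for $\omega^i$. By (a) and (\ref{gain}),
\[
H^j(q_b)\le\bar H^{i+1}(q_b)\le H^i(q_b)-8,\qquad\text{so}\qquad H^j(y)\le H^i(y)-5 .
\]
Now take $q_r$ for $\omega^j$. By (b), $H^i(y)\le H^j(q_r)+d(q_r;y)\le H^j(y)+3$. This is a contradiction.

So the probabilities that $y$ is tied for $\omega^0,\dots,\omega^{M-1}$ add up to at most $2$. One of them is at most $2/M$, and (\ref{ac}) finishes the proof.
\end{proof}

\begin{proposition}\label{contact}
With probability at least $1-u^{-1/15}$, there do not exist a time $\tau\in[u,4u]$ and geodesics $\gamma$ on $[0,7u]$ and $\gamma'$ on $[0,\tau]$ such that
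\begin{itemize}
\item $\gamma$ and $\gamma'$ have different colours and $|\gamma(\tau)-\gamma'(\tau)|=1$, and
\item both stay within $3W$ of the axis during $[0,u]$.
\end{itemize}
\end{proposition}

\begin{proof}
We may assume that the box at the foot of the axis is regular. We may also assume that no point of this box is thin at all the test times in Lemma \ref{thin}. These assumptions fail with probability $O(u^{-8})$.

A geodesic which is within $3W$ of the axis during $[0,u]$ stays within $50W$ of it up to time $7u$. Otherwise, stop it when it first leaves this tube. At time $u$ its chord would be at distance at least $50W/7-3W>4W$ from the axis, contradicting Lemma \ref{reg}.

Suppose that $\tau,\gamma,\gamma'$ exist, and put $z=(\gamma(\tau),\tau)$. For $\tau\le t\le7u$ the set $D_t(z)$ contains $\gamma(t)$ and lies within $50W$ of the axis. So at some test time $t\in[2u,6u]$ it contains points $y_1,y_2$ with $y_2-y_1>w$.

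Let $y_1\le y\le y_2$, and let $x$ be the position at time $\tau$ of a geodesic to $(y,t)$. If $x\le\gamma(\tau)$, then (\ref{cross}) gives
\[
d(z;y)\le d(x;y)+d(z;y_1)-d(x;y_1)+2\le d(x;y)+H(x)-H(z)+2,
\]
since $H(z)+d(z;y_1)=H(y_1)\le H(x)+d(x;y_1)$. If $x>\gamma(\tau)$ we use $y_2$ instead. In both cases $H(z)+d(z;y)\le H(y)+2$.

The neighbouring point $(\gamma'(\tau),\tau)$ has the same value of $H$, so it satisfies this bound with $3$ in place of $2$. Hence $(y,t)$ is tied, with $\gamma(u)$ and $\gamma'(u)$ as witnesses.

So there are at least $w$ tied points within $50W$ of the axis at test times in $[2u,6u]$. By Lemma \ref{tie} and Markov's inequality, this has probability at most
\[
C\,\frac{W\log^2u}{w}\,u^{-1/12+\delta}=Cu^{12\delta-1/12}\log^2u=o(u^{-1/15}).\qedhere
\]
\end{proof}

\subsection{Speeds}\label{secspeeds}

In this subsection and the next we assume (S), or (D) with $\lambda\geq\rho$. Under (S) we put $\lambda=1$ and $\rho=0$. Let $\theta(x,t)$ be the point of $[J'(\lambda),J'(\rho)]$ nearest to $x/t$. Under (D) we take $b$ so that this interval lies in $(-b,b)$.

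\begin{lemma}\label{rad}
Almost surely there is a time $t_*$ with the following properties.
\begin{itemize}
\item[(a)] If $\gamma$ is a geodesic on $[0,T]$ with $|\theta(\gamma(T),T)|\le b$, then
\[
|\theta(\gamma(t),t)-\theta(\gamma(T),T)|\le CV(t)/t\qquad\text{for }t_*\le t\le T .
\]
\item[(b)] If $(y,t)$ is an interface point with $t\geq t_*$ and $|\theta(y,t)|\le b$, then $|y-t\theta(y,t)|\le CV(t)$. Every geodesic ending at $(y,t)$ stays within $CV(t)$ of its ray.
\end{itemize}
\end{lemma}

\begin{proof}
Almost surely the box of scale $t$ at the origin is regular for all large $t$. Let $|y|\le3t$, and suppose that $\theta=\theta(y,t)$ lies in $[-b,b]$ or just outside it. Put $m=g'(\theta)$, $r=y-\theta t$ and $e(x)=C(1+|x|)^{1/2+\delta/4}$.

The slope $m$ lies between $1-2\lambda$ and $1-2\rho$. It equals $1-2\rho$ if $r>0$, and $1-2\lambda$ if $r<0$. Hence $H_0(x)\geq mx-e(x)$ for all $x$, and $H_0(r)\le mr+e(r)$.

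Let $\gamma$ be a geodesic from $(x,0)$ to $(y,t)$. Comparing with the starting point $r$, and using (\ref{low}) and (\ref{up}), we get
\[
c(x-r)^2/t\le e(x)+e(r)+3t^{1/3+\delta}.
\]
So $|x-r|=o(t)$, and by Young's inequality $|x-r|\le CV(t)+|r|/2$. By Lemma \ref{reg}, for $0\le s\le t$,
\[
|\gamma(s)-\theta s-r|\le|r|/2+O(V(t)).
\]
If $|r|$ exceeds a large multiple of $V(t)$, then $x$ has the sign of $r$, and this determines the colour of $(y,t)$. So interface points have $r=O(V(t))$, and (b) follows.

The last display also gives $\theta(\gamma(s),s)=\theta+O(V(t)/t)$ for $s\in[t/2,t]$. If instead $|\gamma(t)|>3t$, then $\theta(\gamma(s),s)$ is constant for $s\le t$. Summing the errors over dyadic scales gives (a).
\end{proof}

\begin{lemma}\label{edge}
Under (S), almost surely $\limsup R_t/t<\beta$ and $\liminf L_t/t>-\beta$.
\end{lemma}

\begin{proof}
By particle--hole symmetry it is enough to treat $R_t$. The numbers of particles to the right of $x$ in the two copies are $(h^+(x)-x)/2$ and $(h^-(x)-x-1)/2$. They are equal at blue points, and the first is larger by one at red points. So the positions of the $k$th particles satisfy $X_k^-\le X_k^+$. Also $\EE[X_k^+(t)-X_k^-(t)]=1$, by translation invariance.

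Suppose that the first $k-1$ particles of the two copies coincide. They then do so for ever. By Fatou's lemma, $X_k^+-X_k^-$ is infinitely often below some finite random level. From the value $n$ it reaches $0$ in $n$ steps with conditional probability at least $(\beta(1-\beta))^n$. So by L\'evy's extension of the Borel--Cantelli lemma, the $k$th particles eventually coincide too.

Given $\varepsilon>0$, choose $T$ such that the first two particles coincide at time $T$ with probability at least $1-\varepsilon$. On this event let $x_+$ be the position of the first particle. Then $H_T(x_+)=x_+$, and every red $x$ satisfies $x<x_+$ and $H_T(x)\geq x+5$.

Choose $v<\beta$ with $(2T+2)f(v)\le\varepsilon$, and put $\Psi=d(\cdot,T;vt,t)$. A step of a stationary walk of slope $-g'(v)$ is positive with probability $f(v)$. So by Lemma \ref{sand}, for large $t$, with probability at least $1-2\varepsilon$,
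\[
\Psi(x_+)-\Psi(x)\le-(x_+-x)+2\qquad\text{for }-T-1\le x<x_+ .
\]
By Lemma \ref{kill}, no red $x\geq-T-1$ then has a descendant $y\geq vt$ at time $t$. Every red point with $|y+1|\le t$ is the end of a geodesic from $(-1,0)$. Hence, with probability at least $1-3\varepsilon$, there are infinitely many $t$ at which no $y\geq vt$ is red.

Fix $v'\in(v,\beta)$ and a large such $t$. Suppose that $(y,t')$ is red, with $t'>t$ and $y\geq v't'$. Its geodesic is to the left of $vt$ at time $t$. Stop it at the first later time $s$ at which it reaches $v's$. This contradicts Lemma \ref{rad}(a). So $\limsup R_t/t\le v'$ with probability at least $1-3\varepsilon$.
\end{proof}

By Lemmas \ref{rad}(b) and \ref{edge}, almost surely $\limsup\max(|L_t|,|R_t|)/t<b$ for some rational $b<\beta$. We fix $b$ and argue on this event.

Given a time $s$ and a scale $u\le s$, a \emph{cell} is an interval $[iW,(i+1)W)$ with $|iW|\le bs$. Its axis is the ray of $(iW,s)$. A cell is \emph{active} if it meets $\Delta_s$. It is \emph{bad} if it is active and the conclusion of Proposition \ref{contact} fails for its axis, with $t_0=s$. Given $\cF_s$, an active cell is bad with probability at most $u^{-1/15}$. We will use the following observation twice.

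\begin{itemize}
\item[(O)] Suppose that a geodesic on $[0,s+7u]$ has a contact at a point $z$, at a time $\tau\in[s+u,s+4u]$. Suppose that geodesics ending at $z$, or at its neighbour of the other colour, stay within $o(W)$ of the ray of $z$ during $[s,\tau]$. Then there is a bad cell within $o(W)$ of this ray at time $s$.
\end{itemize}
Indeed, at time $s$ there is a discrepancy between the two geodesics. Since $u\le s$, both stay within $3W$ of the axis of its cell during $[s,s+u]$.

Put $t_k=2^k$. Let $N_k$ and $B_k$ be the numbers of active and bad cells at \emph{level} $k$, that is, for $s=u=t_k$.

\begin{proposition}\label{count}
Almost surely $\sup_kN_k<\infty$, and $B_k=0$ for all large $k$.
\end{proposition}

\begin{proof}
By the conditional Markov inequality and the Borel--Cantelli lemma, almost surely
\begin{equation}\label{BN}
B_k\le k^2t_k^{-1/15}N_k
\end{equation}
for all large $k$. Likewise, for large $k$, no point $(z_0,t_k)$ with $|z_0|\le t_k$ is thin at all the test times in Lemma \ref{thin} for the scale $t_k/2$. Take $k_0$ so large that these statements hold for $k\geq k_0$, that $t_{k_0}\geq t_*$, and that all discrepancies from time $t_{k_0}$ on are well inside $[-bt,bt]$. We will prove that for $n\geq k_0+3$,
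\begin{equation}\label{NB}
N_n\le Ct_{k_0}+C\sum_{k_0\le k<n}t_k^{1/50}B_k .
\end{equation}
If $k_0$ is large enough, (\ref{BN}) and (\ref{NB}) give $N_n\le Ct_{k_0}+\frac12\max_{k_0\le k<n}N_k$. So $N_n$ is bounded, and then (\ref{BN}) forces $B_k=0$ eventually.

To prove (\ref{NB}), choose at least $N_n/4$ discrepancies at time $t_n$, at mutual distances at least $3W(t_n)$. Say that one of them is \emph{exposed} at level $k\in[k_0,n-3]$ if its ray passes within $W(t_k)$ of a bad cell of that level. If it is not exposed at level $k$, then its pair has no contact during $[2t_k,5t_k]$. This follows from (O), because by Lemma \ref{rad} the ray of such a contact has the slope of the ray of the discrepancy, up to $O(V(t_k)/t_k)$.

By Lemma \ref{rad}(b), the chosen pairs occupy disjoint intervals at time $5t_{n-3}$. So any $\nu$ of them have at least $\nu$ alternations at that time.

Consider first the discrepancies which are never exposed. Their pairs have no contact during $[2t_{k_0},5t_{n-3}]$. So there are at most $|\Delta_{2t_{k_0}}|\le4t_{k_0}+1$ of them.

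Group the others according to the last level $k$ at which they are exposed, and a bad cell $Q$ responsible for this. It remains to show that a group has size $\nu\le Ct_k^{1/50}$. If $k\geq n-5$, then $\nu\le C$, because the rays of the group pass close to $Q$ and are well separated.

Let $k\le n-6$, and put $s=t_{k+2}$. The pairs of the group have no contact during $[s,5t_{n-3}]$. So among them are geodesics $\gamma_0<\dots<\gamma_\nu$ of alternating colours, which keep this order during $[s,2s]$. Each of $\gamma_1,\dots,\gamma_{\nu-1}$ lies between two discrepancies. By Lemma \ref{rad} they therefore stay within $CW(s)$ of the axis of $Q$ during $[s,2s]$.

Let $2\le i\le\nu-2$. Up to time $2s$, the descendants of $(\gamma_i(s),s)$ lie strictly between $\gamma_{i-1}$ and $\gamma_{i+1}$, since these have the other colour and have no contact. By our choice of $k_0$, there is a test time $t\in[3s/2,2s]$ at which $\gamma_{i+1}(t)-\gamma_{i-1}(t)>w(s/2)$. At any one test time these differences add up to at most $CW(s)$. Hence
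\[
\nu-3\le C\log^2s\;W(s)/w(s)=Cs^{11\delta}\log^2s\le Ct_k^{1/50}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{speeds} for $\lambda\geq\rho$]
Let $\cU$ be the set of limit points of $x/t$ as $t\to\infty$ with $x\in\Delta_t$. It is non-empty, and by Lemma \ref{rad}(b) it lies in $[J'(\lambda),J'(\rho)]$. By compactness, the distance from the points of $t^{-1}\Delta_t$ to $\cU$ tends to $0$ uniformly.

Let $y\in\Delta_{t'}$, and let $t\le t'$ be large. At time $t$ there is a discrepancy between the two members of the pair of $y$. By Lemma \ref{rad} it is within $CV(t)$ of $ty/t'$. Letting $t'\to\infty$, we see that for every $v\in\cU$ and every large $t$, the set $\Delta_t$ has a point within $CV(t)$ of $vt$. This gives the Hausdorff convergence. Distinct points of $\cU$ eventually give distinct active cells, so $|\cU|\le\sup_kN_k<\infty$.
\end{proof}

\subsection{Tightness}\label{sectight}

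\begin{proof}[Proof of Theorem \ref{tight} for $\lambda\geq\rho$]
Fix $\varepsilon>0$. We can choose deterministic $b'<b<\beta$ and a large $k_1$ so that the following event $\Omega$ has probability at least $1-\varepsilon$:
\[
t_*\le t_{k_1},\qquad\Delta_t\subset[-b't,b't]\ \text{ for }t\geq t_{k_1},\qquad B_k=0\ \text{ for }k\geq k_1 .
\]
Put $K_0=4t_{k_1}+1$. Let $r$ be a large constant, and let $T$ be much larger still. We now let the scale decrease again as we approach time $T$. Put
\[
s_0=t_{k_1},\qquad u_i=\min\{s_i,\lfloor(T-s_i)/10\rfloor\},\qquad s_{i+1}=s_i+u_i .
\]
Step $i$ is \emph{early} if $u_i=s_i$, and \emph{late} otherwise. We stop at the first late step $I$ with $u_I<r$. The early steps are levels of Section \ref{secspeeds}. At the late steps, $u_i$ decreases geometrically from a value of order $T$. The sequence $s_i+7u_i$ is increasing.

At step $i$ we use the cells for time $s_i$ and scale $u_i$. At a late step we also declare an active cell bad if the box of scale $u_i$ at its left end is not regular. Given $\cF_{s_i}$, an active cell is then bad with probability at most $2u_i^{-1/15}$.

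Suppose that $\Omega$ occurs and that no cell is bad before step $n\le I$. We prove three claims, in which $j<n$.

\emph{(A) Let $(x,\tau)$ be an interface point with $s_j+u_j\le\tau\le\min(T,s_j+15u_j)$. Every geodesic $\gamma$ ending there stays within $O(V(u_j))$ of its ray during $[s_j,\tau]$.}

For early $j$ this is Lemma \ref{rad}(b). Let $j$ be late. For each late $i\le j$, the point $x$ is within $12u_i$ of $\Delta_{s_i}$. So the part of $\gamma$ on $[s_i,\tau]$ lies in a regular box of scale $u_i$. Let $v_i$ be the slope of the chord of this part. At the first late step, $v_i=x/\tau+O(V(u_i)/u_i)$ by Lemma \ref{rad}(b). For $i<j$ we have $\tau-s_{i+1}\geq u_{i+1}$, so Lemma \ref{reg} gives
\begin{equation}\label{chain}
|v_{i+1}-v_i|\le CV(u_i)/u_i .
\end{equation}
These errors form a geometric series. They keep all the slopes in $[-b,b]$ if $r$ is large, and they give $v_j=x/\tau+O(V(u_j)/u_j)$. One more use of Lemma \ref{reg} proves (A).

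\emph{(B) Geodesics on $[0,t]$ with $t\geq s_j+7u_j$ have no contact during $[2t_{k_1},s_{j+1}]$. So any family of them has at most $K_0$ alternations at time $s_{j+1}$.}

By (A) and (O) there is no contact during $[s_i+u_i,s_i+4u_i]$ for $i\le j$. These intervals cover $[2t_{k_1},s_{j+1}]$, and $|\Delta_{2t_{k_1}}|\le K_0$.

\emph{(C) If $n$ is late, there are at most $CK_0$ active cells at step $n$.}

Let $j$ be the largest index with $s_j+7u_j\le s_n$. Then $s_n\le s_j+15u_j$ and $u_n\geq u_j/4$. Take discrepancies at time $s_n$ at mutual distances at least $W(u_n)$. At time $s_{j+1}$ their rays are at least $W(u_n)/16$ apart. By (A) their pairs then occupy disjoint intervals, so by (B) there are at most $K_0$ of them. This proves (C).

On $\Omega$ there is no bad cell at an early step. By (C), if the first bad cell occurs at a late step $n<I$, then there are at most $CK_0$ active cells at that step. So this happens with probability at most
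\[
\sum_{n<I\text{ late}}CK_0u_n^{-1/15}\le CK_0r^{-1/15},
\]
which is less than $\varepsilon$ for large $r$.

Outside these events we apply (B) with $j=I-1$ and $t=T$. We have $T-s_I\le11r$. So discrepancies at time $T$ which are more than $23r$ apart have pairs which occupy disjoint intervals at time $s_I$. Hence $\Delta_T$ contains at most $K_0$ points at mutual distances above $23r$. Thus $\PP[|\Delta_T|>24rK_0]\le2\varepsilon$ for all large $T$, which proves that $|\Delta_T|$ is tight.

Now let $\lambda=\rho$ and assume (\ref{flat}). We show that a given point $(x,0)$ has descendants at time $T$ with probability tending to $0$. Put $m=1-2\rho$ and $\Psi=d(\cdot,0;x+J'(\rho)T,T)$. There is a sequence of $k\to\infty$ along which $H_0(x+k)-H_0(x)\le mk+C\sqrt k$. By the central limit theorem and the zero--one law, a stationary walk $S$ of slope $-m$ almost surely satisfies
\[
S(x+k)-S(x)\le-mk-(C+5)\sqrt k
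\]
for some $k$ in this sequence. On any fixed window, the walks of Lemma \ref{sand} for $\Psi$ converge in law to $S$. So with probability tending to $1$ there is $x_+>x$ with $(H_0+\Psi)(x_+)<(H_0+\Psi)(x)-2$. The same holds on the left, and Lemma \ref{kill} applies.

Therefore, with probability tending to $1$, no geodesic on $[0,T]$ starts in $[-K_0,K_0]$. At time $2t_{k_1}$ the red ones then all lie to the left of the blue ones. By (B) they have only one alternation at time $s_I$, so $R_T-L_T\le23r$.
\end{proof}

\subsection{Shocks}

\begin{proof}[Proof of Theorems \ref{speeds} and \ref{tight} for $\lambda<\rho$]
Put $v_1=J'(\lambda)$ and $v_2=J'(\rho)$, so that $v_2<\sigma<v_1$, and take $b>\max|v_i|$. Let
\[
A_1=2J(\lambda)t+(1-2\lambda)y,\qquad A_2=2J(\rho)t+(1-2\rho)y .
\]
Then $A_1-A_2=2(\rho-\lambda)(y-\sigma t)$.

Almost surely the box of scale $t$ at the origin is regular for large $t$. Let $|y|\le t+1$, and take a geodesic from $(x,0)$ to $(y,t)$. By (\ref{low}),
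\[
H_t(y)\geq A_i+c(y-x-v_it)^2/t-o(t),
\]
where $i=1$ if the geodesic is red and $i=2$ if it is blue. By (\ref{up}), $H_t(y)\le A_1+o(t)$ for $y\le v_1t$, and $H_t(y)\le A_2+o(t)$ for $y\geq v_2t$.

It follows that red points have $y\le\sigma t+o(t)$ and blue points have $y\geq\sigma t-o(t)$. This proves Theorem \ref{speeds}. It also follows that the chord of a geodesic from time $0$ to an interface point has slope $v_1+o(1)$ if it is red, and $v_2+o(1)$ if it is blue.

For tightness, put $u_i=\lfloor2^{-i}T\rfloor$ and $s_i=T-u_i$. With probability $1-O(1/r)$, the box of scale $u_i$ at $(L_{s_i},s_i)$ is regular whenever $u_i\geq r$. On this event we show by induction that $R_{s_n}-L_{s_n}\le u_n$ whenever $u_n\geq r$. This gives $R_T-L_T\le7r$.

Fix $n_0$ with $(2^{n_0}-1)(v_1-v_2)\geq10$. For $n\le n_0$ the claim holds with probability tending to $1$, since $R_t-L_t=o(t)$. Let $n>n_0$ and $t=s_n$, and suppose that $R_t-L_t>u_n$. By the induction hypothesis, $R_t-L_t\le5u_n$.

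Take a red geodesic $\gamma_1$ to $(R_t-1,t)$ and a blue geodesic $\gamma_2$ to $(L_t,t)$. For $i<n$, their parts on $[s_i,t]$ lie in the $i$th box. As in (\ref{chain}), the chords of these parts have slopes within $(v_1-v_2)/10$ of $v_1$ and $v_2$ respectively, if $r$ and $T$ are large.

With $i=n-n_0$ it follows that $\gamma_1(s_i)<\gamma_2(s_i)$. On the other hand $\gamma_1(t)\geq\gamma_2(t)+u_n$. So the two geodesics are adjacent at some time $\tau\in[s_i,t-u_n/3]$. Put
\[
p=(\gamma_1(s_{i-1}),s_{i-1}),\qquad q=(\gamma_1(\tau),\tau),\qquad p'=(L_t,t).
\]
Then $d(p;q)+d(q;p')\le H(p')-H(p)+1\le d(p;p')+1$. By Lemma \ref{reg}, the chords $pq$ and $qp'$ have slopes within $(v_1-v_2)/5$ of $v_1$ and $v_2$. So $q$ is at distance at least $cu_n$ from the chord $pp'$. This contradicts Lemma \ref{reg} in box $i-1$, if $r$ is large.
\end{proof}

\subsection{The step initial condition}

\begin{proof}[Proof of Theorem \ref{step}]
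\emph{(iii)} Let $y/t\to v$. Take $u=\lfloor t/2\rfloor$, and let the axis be the ray of $(y,t)$. If $y\in\Delta_t$ and $t\geq t_*$, then $(y,t)$ is tied, by Lemma \ref{rad}(b). So $\PP[y\in\Delta_t]\to0$ by Lemma \ref{tie}.

The process $\eta^-$ has the law of $\eta^+$ shifted one site to the left. Hence
\[
|\EE\eta_t^+(y+1)-\EE\eta_t^+(y)|\le\PP[y\in\Delta_t]\to0 .
\]
By Lemma \ref{sand}, the average of $\EE\eta^+_t$ over $\ell$ consecutive sites next to $y$ is within $1/\ell+o(1)$ of $f(v)$. Let $t\to\infty$ and then $\ell\to\infty$.

\emph{(i)} The strict inequalities are Lemma \ref{edge}. The difference $h^+_t(y)-h^-_t(y)$ is $1$ at red points and $-1$ at blue points, and $h^-_t(y)$ has the law of $h^+_t(y+1)$. So
\[
\PP[(y,t)\text{ is red}]=\EE\eta_t^+(y+1)\to f(v).
\]
The point $(vt,t)$ is eventually red if $U_->v$, and eventually blue if $U_+<v$. This gives the two bounds.

Since $0<f(v)<1$, we have $\PP[U_+\geq v]>0$ for every $v<\beta$, although $U_+<\beta$ almost surely. So $U_+$ is not deterministic. The same argument applies to $U_-$.

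\emph{(ii)} Let $v_1<\dots<v_n$ be the endpoints of the intervals, and put $m_i=g'(v_i)$. We force $H$ to have $n$ deep valleys of alternating colours. For a large integer $N$, choose integers
\[
x_i=m_iN+O(1),\qquad s_i=(2+m_i^2/2)N+O(1),\qquad\text{with }x_i+s_i\equiv i\pmod2 .
\]
Let $T=AN$, where the integer $A$ satisfies $A(1-|m_i|)\geq5$ for all $i$. We condition on the following event of positive probability: in $[-T-1,T]\times[0,T)$, we have $\omega=0$ on the columns $\{x_i\}\times[s_i,T)$ and $\omega=1$ elsewhere.

For $x\in[-T-1,T]$, the value $H_T(x)$ is the least weight of a path to $(x,T)$ from $(-1,0)$ or $(0,0)$. One of these two points is joined to $(x_i,s_i)$ by diagonal steps, so $H_T(x)\le s_i+|x-x_i|$. A path whose first step of weight $0$ is in column $j$ has weight at least $s_j+|x-x_j|$. A path with no such step has weight at least $\max(T,|x|-1)$. Moreover
\begin{align*}
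s_j+|x-x_j|-m_ix&\geq\big(2-m_i^2/2+(m_i-m_j)^2/2\big)N-O(1),\\
\max(T,|x|-1)-m_ix&\geq5N-1 .
\end{align*}
The first line is an equality, up to $O(1)$, for $j=i$ and $x=x_i$. So there is $c>0$ with the following property. Every $x\in[-T-1,T]$ at which $H_T(x)-m_ix$ is within $cN$ of its minimum satisfies $H_T(x)=s_i+|x-x_i|$. Such a point is blue if $i$ is even and red if $i$ is odd.

Let $\Psi_i=d(\cdot,T;v_it,t)$. By Lemma \ref{sand} and (\ref{azuma}) we can fix $N$ so that, for all large $t$, with probability at least $1/2$,
\[
|\Psi_i(x)-\Psi_i(0)+m_ix|\le cN/3\qquad\text{for all }i\text{ and all }x\in[-T-1,T].
\]
Some geodesic to $(v_it,t)$ starts at $(-1,0)$ or $(0,0)$. At time $T$ it passes through a minimiser of $H_T+\Psi_i$ on $[-T-1,T]$. So the points $(v_it,t)$ have alternating colours.

With conditional probability at least $1/2$ this happens for infinitely many $t$. Then $\cU$ meets every interval $[v_i,v_{i+1}]$.
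\end{proof}

\section{Further questions}

We have not determined the law of $\cU$. For the step we expect that $\PP[U_-=U_+]>0$, and we expect Theorem \ref{step}(ii) to hold inside the fan for all densities $\lambda>\rho$. Neither statement is proved here. Our argument gives tightness of $|\Delta_t|$ but no bound on its mean, and it would be interesting to know whether $\sup_t\EE|\Delta_t|$ is finite. Finally, Lemma \ref{tie} uses the solvability of a single copy only to locate geodesics and bound their weight. It may therefore be useful for other competition models in which paths can cross without meeting.

\begin{thebibliography}{99}
\bibitem{ACG} A. Aggarwal, I. Corwin and P. Ghosal. The ASEP speed process. \emph{Adv. Math.} 422 (2023).
\bibitem{AAV} G. Amir, O. Angel and B. Valk\'o. The TASEP speed process. \emph{Ann. Probab.} 39 (2011).
\bibitem{BDMMZ} J. Baik, P. Deift, K. McLaughlin, P. Miller and X. Zhou. Optimal tail estimates for directed last passage site percolation with geometric random variables. \emph{Adv. Theor. Math. Phys.} 5 (2001).
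\bibitem{BK} J. van den Berg and H. Kesten. Inequalities for the time constant in first-passage percolation. \emph{Ann. Appl. Probab.} 3 (1993).
\bibitem{CP} E. Cator and L. Pimentel. On the local fluctuations of last-passage percolation models. \emph{Stochastic Process. Appl.} 125 (2015).
\bibitem{CD} J. T. Cox and R. Durrett. Hybrid zones and voter model interfaces. \emph{Bernoulli} 1 (1995).
\bibitem{DZ} D. Dauvergne and L. Zhang. Characterization of the directed landscape from the KPZ fixed point. arXiv:2412.13032.
\bibitem{DEP} B. Dembin, D. Elboim and R. Peled. Coalescence of geodesics and the BKS midpoint problem in planar first-passage percolation. \emph{Geom. Funct. Anal.} 34 (2024).
\bibitem{DH} H. Drillick and L. Haunschmid-Sibitz. The stochastic six-vertex model speed process. arXiv:2408.10186.
\bibitem{FK} P. A. Ferrari and C. Kipnis. Second class particles in the rarefaction fan. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 31 (1995).
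\bibitem{FP} P. A. Ferrari and L. Pimentel. Competition interfaces and second class particles. \emph{Ann. Probab.} 33 (2005).
\bibitem{GJR} S. Groathouse, C. Janjigian and F. Rassoul-Agha. Non-existence of non-trivial bi-infinite geodesics in geometric last passage percolation. arXiv:2112.00161.
\bibitem{HP} O. H\"aggstr\"om and R. Pemantle. Absence of mutual unbounded growth for almost all parameter values in the two-type Richardson model. \emph{Stochastic Process. Appl.} 90 (2000).
\bibitem{J} K. Johansson. Shape fluctuations and random matrices. \emph{Comm. Math. Phys.} 209 (2000).
\bibitem{MS} J. Martin and P. Schmidt. Multi-type TASEP in discrete time. arXiv:1002.3539.
\bibitem{MV} B. A. M\'esz\'aros and B. Vet\H{o}. Stabilization time of finite configurations with a second class particle in discrete TASEP. arXiv:2603.28170.
\bibitem{MG} T. Mountford and H. Guiol. The motion of a second class particle for the TASEP starting from a decreasing shock profile. \emph{Ann. Appl. Probab.} 15 (2005).
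\bibitem{N} C. M. Newman. A surface view of first-passage percolation. \emph{Proceedings of the ICM (Z\"urich, 1994)}, Birkh\"auser, 1995.
\bibitem{NP} C. M. Newman and M. Piza. Divergence of shape fluctuations in two dimensions. \emph{Ann. Probab.} 23 (1995).
\bibitem{R} E. Rains. A mean identity for longest increasing subsequence problems. arXiv:math/0004082.
\bibitem{SSNI} M. Schreckenberg, A. Schadschneider, K. Nagel and N. Ito. Discrete stochastic models for traffic flow. \emph{Phys. Rev. E} 51 (1995).
\end{thebibliography}

\end{document}
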